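\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sech}{sech}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\jap}[1]{\langle#1\rangle}
\newcommand{\bE}{{\mathbf E}}
\newcommand{\bG}{{\mathbf G}}
\newcommand{\bH}{{\mathbf H}}
\newcommand{\bL}{{\mathbf L}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\dd}{\mathrm d}
\newcommand{\ee}{\mathrm e}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\newtheorem{example}[theorem]{\bf Example}

\begin{document}

\title[The total mass of the IDS measure]{The total mass of the IDS measure for positive ergodic Hankel operators}
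\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Pastur and Pushnitski proved that the total mass of the Integrated Density of States (IDS) measure of a bounded positive ergodic Hankel operator equals the mean density of the support of the measure representing the operator. We give a short proof of this theorem in full generality. It replaces the finite-volume analysis of the original proof by one exact identity: the sum along a row of a doubly infinite Toeplitz matrix with non-negative entries equals the sum along a column. No Szeg\H{o} type theorem, trace inequality or ergodic theorem is needed.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Positive Hankel operators}
A Hankel operator $H$ in $L^2(\bbR_+)$, where $\bbR_+=(0,\infty)$, is an integral operator with a kernel of the form $h(t+s)$. If $H$ is bounded and positive (that is, positive semi-definite), then $h$ is the Laplace transform of a positive measure on $\bbR_+$; see \cite{Widom} and \cite[Theorems 5.1 and 5.3]{Yafaev}. In a logarithmic variable this reads
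\[
h(t)=\int_\bbR \exp(-t\ee^{-\xi})\,\ee^{-\xi}\,\dd\Sigma(\xi),\quad t>0,
\]
with a locally finite positive Borel measure $\Sigma$ on $\bbR$. As in \cite{PP}, we move to $L^2(\bbR)$ by the unitary map $f(t)\mapsto \ee^{x/2}f(\ee^x)$. It turns $H$ into the operator $\bH$ with the kernel
\begin{equation}
\bH(x,y)=\ee^{\frac{x+y}2}h(\ee^x+\ee^y)=\int_\bbR\beta(x-\xi)\beta(y-\xi)\,\dd\Sigma(\xi),
\label{eq:kernel}
\end{equation}
where $\beta(x)=\ee^{x/2}\exp(-\ee^x)$.

\subsection{Ergodic Hankel operators and the IDS measure}
Fix a period $\tau>0$ and an ergodic group $\{T_a\}$ of measure preserving transformations of a probability space $\Omega$. The index $a$ runs over $\bbZ$ (the \emph{discrete case}) or over $\bbR$ (the \emph{continuous case}). Put $(U_sf)(x)=f(x+s)$. An \emph{ergodic Hankel operator} is a weakly measurable family of Hankel operators $\bH_\omega$, $\omega\in\Omega$, such that
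\begin{equation}
\bH_{T_a\omega}=U_{\tau a}\bH_\omega U_{\tau a}^*.
\label{eq:covH}
\end{equation}
We assume that $\bH_\omega$ is bounded and positive almost surely. After removing an invariant null set, this holds for every $\omega$. The measures $\Sigma_\omega$ given by \eqref{eq:kernel} depend measurably on $\omega$ and satisfy
\begin{equation}
\Sigma_{T_a\omega}(B)=\Sigma_\omega(B+\tau a)
\label{eq:covS}
\end{equation}
for Borel sets $B$. The \emph{density of the support} of $\Sigma_\omega$ is the number
\[
D(\supp\Sigma_\omega)=\frac1\tau\,\bE\bigl\{\#\bigl(\supp\Sigma_\omega\cap[0,\tau)\bigr)\bigr\}\in[0,\infty].
\]

The \emph{IDS measure} $\nu$ on $\bbR_+$ is determined by its values on Borel sets $\Delta$ at a positive distance from zero:
\begin{equation}
\nu(\Delta)
=\frac1\tau\,\bE\biggl\{\int_0^\tau\chi_\Delta(\bH_\omega)(x,x)\,\dd x\biggr\}
=\frac1\tau\,\bE\bigl\{\Tr\bigl(P_0\chi_\Delta(\bH_\omega)P_0\bigr)\bigr\}.
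\label{eq:ids}
\end{equation}
Here $\chi_\Delta(\bH_\omega)(x,y)$ is the continuous integral kernel of the spectral projection, and $P_0$ is multiplication by the indicator of $[0,\tau)$. In the continuous case, \cite{PP} uses the equivalent expression $\bE\{\chi_\Delta(\bH_\omega)(0,0)\}$. The routine facts behind these definitions are checked in the Appendix, so that no statement of \cite{PP} has to be assumed.

\subsection{The main result}
Our purpose is to give a simpler proof of the following theorem, the central general result of \cite{PP}.

\begin{theorem}[Pastur and Pushnitski {\cite[Theorem 7.3]{PP}}]\label{thm:main}
For every almost surely bounded and positive ergodic Hankel operator $\bH_\omega$, in both the discrete and the continuous case,
\[
\boxed{\nu(\bbR_+)=D(\supp\Sigma_\omega).}
\]
The common value may be finite or infinite.
\end{theorem}

\begin{example}
For the Carleman operator, $h(t)=1/t$, the measure $\Sigma$ is Lebesgue measure, and so $\nu(\bbR_+)=\infty$. For the random Kronig--Penney--Hankel model of \cite{PP}, one has $\Sigma_\omega=\sum_n\varkappa_\omega(n)\delta_{\tau n}$ with bounded, strictly positive random weights, and so $\nu(\bbR_+)=1/\tau$.
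\end{example}

\subsection{Earlier work}
The only earlier proof known to us is that of \cite{PP}. It starts from a factorisation $\bH_\omega=\bL_\omega^*\bL_\omega$, expresses $\nu$ through $\bG_\omega=\bL_\omega\bL_\omega^*$, and concludes by monotone convergence from $\Ker\bG_\omega=\{0\}$. We keep this outline. The triviality of the kernel is due to Pushnitski and Treil \cite[Theorem 3.1(iv)]{PT}. We derive it from the Weierstrass approximation theorem, as in Lerch's classical proof of uniqueness for the Laplace transform.

Most of the work in \cite{PP} lies in the passage from $\bH_\omega$ to $\bG_\omega$, which is made in finite volume. The ergodic theorem is used to pass to a large interval and again to return from it. In between, four different truncations are compared by two Szeg\H{o} type theorems \cite[Theorems 6.3 and 7.5]{PP}. These rest on Hilbert--Schmidt and trace norm estimates of boundary terms \cite[Lemmas 6.4--6.6]{PP}, on the trace inequality of Laptev and Safarov \cite{LS}, and on Peller's trace norm estimate for functions of operators \cite{Peller}.

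We replace this whole chain by Lemma~\ref{lma:swap}, in which nothing is truncated and there is no error to estimate. The device behind the lemma is well known. It is the computation proving that the trace per unit volume is a trace, see \cite{LPV} and \cite[Section 4]{LV}; in probability it is called the mass transport principle, see \cite{BLPS} and \cite[Section 5]{AL}. The contribution of this note is to apply it directly to an operator from $L^2(\bbR)$ to the random space $L^2(\bbR,\Sigma_\omega)$. We carry out the computation in full and use no results from these sources.

\subsection{The structure of the paper}
Section~\ref{sec:proof} contains the proof. Section~\ref{sec:concl} comments on the hypotheses, and the Appendix deals with the definitions.

\subsection{Notation}
We write $T=T_1$, $U=U_\tau$ and $I_j=[j\tau,(j+1)\tau)$ for $j\in\bbZ$. Multiplication by the indicator $\chi_{I_j}$ is denoted by $P_j$, both in $L^2(\bbR)$ and in $L^2(\bbR,\Sigma_\omega)$. Traces of positive operators and Hilbert--Schmidt norms $\norm{\cdot}_2$ are allowed to be infinite. Operator families are called measurable if they are weakly measurable. As usual, in a fixed separable space this property is preserved by products and by the bounded Borel functional calculus.

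\section{The total mass of the IDS measure}
\label{sec:proof}

\subsection{The factorisation}
In this subsection $\bH$ is a single bounded operator of the form \eqref{eq:kernel}. Since $\beta\in L^2(\bbR)$, every $f\in L^2(\bbR)$ gives a continuous function
\[
(\bL f)(\xi)=\int_\bbR\beta(x-\xi)f(x)\,\dd x,\quad \xi\in\bbR.
\]

\begin{lemma}\label{lma:range}
The operator $\bL:L^2(\bbR)\to L^2(\bbR,\Sigma)$ is bounded, satisfies $\bL^*\bL=\bH$, and has dense range.
\end{lemma}

\begin{proof}
By \eqref{eq:kernel} and Fubini's theorem, applied first to $\abs{f}$, we have
$\int\abs{\bL f}^2\dd\Sigma=\jap{\bH f,f}$. This proves the first two claims.

For $n=0,1,2,\dots$, take $f_n(x)=\ee^{x/2}\chi_{(n,n+1)}(\ee^x)$. Then
\[
(\bL f_n)(\xi)=\ee^{-\xi/2}\int_n^{n+1}\exp(-t\ee^{-\xi})\,\dd t=w(\xi)u(\xi)^n,
\]
where $w=\bL f_0\in L^2(\bbR,\Sigma)$ is continuous and strictly positive, and $u(\xi)=\exp(-\ee^{-\xi})$ is a homeomorphism of $\bbR$ onto $(0,1)$. So the range of $\bL$ contains $w\,p(u)$ for every polynomial $p$. Any continuous compactly supported function $F$ can be written as $w\,g(u)$ with $g\in C[0,1]$, and
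\begin{equation}
\norm{F-w\,p(u)}_{L^2(\bbR,\Sigma)}\leq\norm{w}_{L^2(\bbR,\Sigma)}\max_{[0,1]}\abs{g-p}.
\label{eq:approx}
\end{equation}
By the Weierstrass theorem, $F$ lies in the closure of the range. Such functions $F$ are dense in $L^2(\bbR,\Sigma)$.
\end{proof}

\subsection{Exchanging the factors}
Let $\bL_\omega$ be the operator $\bL$ with the target space $L^2(\bbR,\Sigma_\omega)$, and let $\bG_\omega=\bL_\omega\bL_\omega^*$.

\begin{lemma}\label{lma:swap}
For every Borel set $\Delta\subset\bbR_+$ at a positive distance from zero,
\begin{equation}
\tau\nu(\Delta)=\bE\bigl\{\Tr\bigl(P_0\chi_\Delta(\bG_\omega)P_0\bigr)\bigr\}.
\label{eq:swap}
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi(\lambda)=\lambda^{-1/2}$ on $\Delta$ and $\psi=0$ elsewhere, and put $A_\omega=\bL_\omega\psi(\bH_\omega)$. The identity $\bL_\omega\varphi(\bH_\omega)=\varphi(\bG_\omega)\bL_\omega$ holds for polynomials $\varphi$, and hence for bounded Borel functions. Therefore
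\begin{equation}
A_\omega^*A_\omega=\chi_\Delta(\bH_\omega),\qquad A_\omega A_\omega^*=\chi_\Delta(\bG_\omega).
\label{eq:AA}
\end{equation}
Consider the matrix
\[
m_{j,k}=\bE\bigl\{\norm{P_jA_\omega P_k}_2^2\bigr\}\in[0,\infty],\quad j,k\in\bbZ.
\]
The quantity being averaged is measurable. Indeed, it is the trace of
\[
P_k\,\psi(\bH_\omega)\,(\bL_\omega^*P_j\bL_\omega)\,\psi(\bH_\omega)\,P_k,
\]
and every factor is a measurable family in $L^2(\bbR)$, the middle one because its quadratic form is $\int_{I_j}\abs{\bL f}^2\dd\Sigma_\omega$.

By \eqref{eq:covS}, the shift $U$ is also a unitary map from $L^2(\bbR,\Sigma_\omega)$ onto $L^2(\bbR,\Sigma_{T\omega})$. The convolution $\bL$ commutes with shifts, so \eqref{eq:covH} gives $A_{T\omega}=UA_\omega U^*$. Since $P_jU=UP_{j+1}$, we get
\[
\norm{P_jA_{T\omega}P_k}_2=\norm{P_{j+1}A_\omega P_{k+1}}_2.
\]
As $T$ preserves the probability measure, it follows that $m_{j,k}=m_{j+1,k+1}$. In particular, $m_{j,0}=m_{0,-j}$. The projections $P_j$ are mutually orthogonal and add up to the identity in either space, so Tonelli's theorem gives
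\[
\bE\bigl\{\norm{A_\omega P_0}_2^2\bigr\}
=\sum_{j\in\bbZ}m_{j,0}
=\sum_{j\in\bbZ}m_{0,-j}
=\bE\bigl\{\norm{P_0A_\omega}_2^2\bigr\}.
\]
By \eqref{eq:AA} and \eqref{eq:ids}, this is \eqref{eq:swap}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Take $\Delta=(1/n,\infty)$ in \eqref{eq:swap} and let $n\to\infty$. By Lemma~\ref{lma:range}, $\Ker\bG_\omega=\Ker\bL_\omega^*=\{0\}$, so the projections $\chi_\Delta(\bG_\omega)$ increase strongly to the identity. Monotone convergence yields
\[
\tau\nu(\bbR_+)=\bE\{d(\omega)\},\quad\text{where}\quad d(\omega)=\dim L^2(I_0,\Sigma_\omega).
\]

It remains to compare $d(\omega)$ with $N(\omega)=\#(\supp\Sigma_\omega\cap I_0)$. We always have $d\leq N$, which settles the case $\bE\{d\}=\infty$. If $\bE\{d\}<\infty$, then almost surely all the numbers $\dim L^2(I_j,\Sigma_\omega)=d(T^j\omega)$ are finite. On each $I_j$ the measure $\Sigma_\omega$ is then a finite sum of point masses. Hence its support is exactly its set of atoms, and $d(\omega)=N(\omega)$. In both cases $\tau\nu(\bbR_+)=\bE\{N\}=\tau D(\supp\Sigma_\omega)$. \qed

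\begin{remark}
The last paragraph is needed because $d$ and $N$ can differ for an individual measure. For Lebesgue measure restricted to $I_{-1}$, one has $d=0$ and $N=1$.
\end{remark}

\section{Conclusion}
\label{sec:concl}

The proof uses the invariance of the probability measure, but not ergodicity. Nor does it use a bound on $\norm{\bH_\omega}$ that is uniform in $\omega$. Theorem~\ref{thm:main} therefore holds for every measurable family of bounded positive Hankel operators satisfying \eqref{eq:covH} with a measure preserving group $\{T_a\}$.

In Section~\ref{sec:proof}, the particular form of $\beta$ enters only through Lemma~\ref{lma:range}, and some input of this kind is unavoidable. Replace $\beta(x)$ by $\sin(\pi x)/(\pi x)$ and let $\Sigma$ be Lebesgue measure. The integral in \eqref{eq:kernel} then defines an orthogonal projection whose kernel equals $1$ on the diagonal. Its IDS measure has mass $1$, although the support of $\Sigma$ has infinite density.

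\appendix

\section{On the definitions}

Here we check the facts that were used to state Theorem~\ref{thm:main}. They correspond to \cite[Proposition 4.4 and Lemma 5.1]{PP}, and the argument for the kernels follows the proof of that lemma.

\subsection{The measures $\Sigma_\omega$}
The polynomials in \eqref{eq:approx} can be chosen independently of $\Sigma$. So for each continuous compactly supported $F$ there are non-random $g_n\in L^2(\bbR)$ with
\[
\int_\bbR\abs{F}^2\dd\Sigma_\omega=\lim_{n\to\infty}\jap{\bH_\omega g_n,g_n}\quad\text{for all }\omega.
\]
Thus $\bH_\omega$ determines $\Sigma_\omega$, and by the monotone class theorem $\Sigma_\omega(B)$ is measurable for every Borel set $B$. The operator $U_{\tau a}\bH_\omega U_{\tau a}^*$ has the form \eqref{eq:kernel} with the measure $\Sigma_\omega(\,\cdot+\tau a)$, so uniqueness gives \eqref{eq:covS}.

The count $\#(\supp\Sigma_\omega\cap[0,\tau))$ is measurable as well. The support has at least $n$ points in $(0,\tau)$ exactly when $(0,\tau)$ contains $n$ disjoint open intervals with rational endpoints and positive measure. It contains $0$ exactly when all the intervals $(-1/n,1/n)$ have positive measure.

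\subsection{The kernels of spectral projections}
We omit $\omega$ for the moment. The function $h$ is continuous, non-negative and non-increasing, so
$t^2h(2t)\leq\jap{H\chi_{(0,t)},\chi_{(0,t)}}\leq t\norm{H}$. By \eqref{eq:kernel},
\[
0\leq\bH(x,y)\leq\norm{H}\sech\tfrac{x-y}2 .
\]
By dominated convergence, $k_x=\bH(x,\cdot)$ is a continuous function of $x$ with values in $L^2(\bbR)$.

Let $\Delta$ be at a positive distance from zero. Put $\Pi=\chi_\Delta(\bH)$ and $v_x=\varphi(\bH)k_x$, where $\varphi(\lambda)=1/\lambda$ on $\Delta$ and $\varphi=0$ elsewhere. From $\Pi=\bH\varphi(\bH)$ we get $(\Pi f)(x)=\jap{f,v_x}$. Since $\Pi v_x=v_x$, the kernel of $\Pi$ is
\[
\Pi(x,y)=\overline{v_x(y)}=\jap{v_y,v_x},
\]
and the last expression is jointly continuous. Moreover,
\[
\Tr(P_0\Pi P_0)=\norm{P_0\Pi}_2^2=\int_0^\tau\norm{v_x}^2\dd x=\int_0^\tau\Pi(x,x)\,\dd x,
\]
which is the second equality in \eqref{eq:ids}.

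Finally, $\Pi_\omega(x,x)$ is continuous in $x$, and it is measurable in $\omega$ as a limit of matrix elements of $\Pi_\omega$. In the continuous case, \eqref{eq:covH} gives $\Pi_\omega(x,x)=\Pi_{T_{x/\tau}\omega}(0,0)$. By Tonelli's theorem, \eqref{eq:ids} then equals $\bE\{\Pi_\omega(0,0)\}$.

\end{document}
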